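# A short proof of the classification of vertex-transitive CIS graphs of valency at most 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is CIS if every maximal clique meets every maximal stable set. Dobson, Hujdurović, Milanič and Verret classified the vertex-transitive CIS graphs of valency at most 7, and deduced this from a stronger theorem on regular graphs. We give a short proof of both results from the definitions, based on an exchange rule for maximal cliques. The proof does not need their hypothesis that the graph is well-covered.

## 1. Introduction

Graphs are finite, simple and nonempty. A graph is

- *CIS* if every maximal clique meets every maximal stable set;
- *well-covered* if all its maximal stable sets have the same size;
- *co-well-covered* if all its maximal cliques have the same size;
- *irreducible* if distinct vertices have distinct open neighbourhoods.

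We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. In the lexicographic product $X[Y]$, the vertices $(u,x)$ and $(v,y)$ are adjacent if $uv\in E(X)$, or if $u=v$ and $xy\in E(Y)$. We view the line graph $L(K_{n,n})$ as an $n\times n$ array in which two cells are adjacent when they share a row or a column.

For $n\ge3$, the graph $Q_n$ has vertex set $\mathbb Z_n\times\mathbb Z_2\times\mathbb Z_2$. Distinct vertices with the same first coordinate are adjacent, and $(i,x,y)$ is adjacent to $(i+1,y,z)$ for all $i,x,y,z$. This graph is 7-regular.

**Theorem 1.** *Let $G$ be a connected, irreducible, co-well-covered CIS graph that is $k$-regular with $k\le7$. Then $G$ is complete or isomorphic to one of*
$$L(K_{3,3}),\quad L(K_{4,4}),\quad C_4[K_2],\quad K_{3,3}[K_2],\quad Q_n\ (n\ge4).$$

**Theorem 2.** *A connected vertex-transitive graph of valency at most 7 is CIS if and only if it is isomorphic to one of the graphs displayed in Theorem 1 or to one of*
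$$K_n\ (1\le n\le8),\quad K_{n,n}\ (2\le n\le7),\quad K_3[\overline{K_2}],\quad K_3[\overline{K_3}],\quad K_4[\overline{K_2}].$$

### Previous work

Theorem 2 is the main result of Dobson, Hujdurović, Milanič and Verret [2, Corollary 5.6]. They also proved Theorem 1 under the extra hypothesis that $G$ is well-covered [2, Theorem 5.4]. Their proof uses:

1. a classification of the connected irreducible well-covered CIS graphs with clique number at most 3;
2. a local characterization of $L(K_{n,n})$, which rests on theorems of Kloks, Kratsch and Müller and of Sumner;
3. a bound on the clique number, which rests on a lemma on intersecting cliques quoted from Cranston and Rabern;
4. a list of the possible neighbourhood graphs, left there as an exercise;
5. an analysis of valency 7 in six claims, including a comparison of neighbourhood types along edges and a global edge count;
6. results of Praeger and Xu, to show that $Q_n$ is vertex-transitive.

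Chiarelli, Martínez-Barona, Milanič, Monnot and Muršič [1] later classified the diamond-free CIS graphs. Their theorem can replace items 1 and 2, but not the others. Hujdurović [3] studied strong cliques in vertex-transitive graphs of small valency, using Theorem 2 as an input. I know of no other proof of Theorem 2.

### What is new

The proof below uses none of items 1–6 and no other outside result. It has three simplifying features.

- A general exchange rule (Lemma 3) produces a fourth maximal clique from three given ones.
- We organize the proof by the largest intersection of two maximal cliques. A single count then replaces both the clique bound and the list of neighbourhood graphs.
- In valency 7, one short local argument (Step 2 of Case 3) removes the need for the comparison of neighbourhood types and for the global count.

Well-coveredness is never used. This small strengthening could also be extracted by combining [1] and [2], so the main contribution is the proof itself.

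Several ideas are borrowed, and all are proved here. From [2] come fact (F1), the red edges and the ring of cliques that they define, and the quotient and averaging arguments in Section 4. Lemma 3 generalizes the first two claims in the proof of [2, Theorem 5.4]. The greedy selection in Case 1 appears in [1].

## 2. Exchanging cliques

We call a maximal clique a *block*, and write $\sqcup$ for disjoint union. In a CIS graph, every block meets every maximal stable set in exactly one vertex.

**Lemma 3 (exchange).** *In a CIS graph, if $A\sqcup B$, $A\sqcup B'$ and $A'\sqcup B$ are blocks, then $A'$ and $B'$ are disjoint and $A'\sqcup B'$ is a block.*

*Proof.* For every maximal stable set $S$,
$$|S\cap A'|+|S\cap B'|=|S\cap(A'\sqcup B)|+|S\cap(A\sqcup B')|-|S\cap(A\sqcup B)|=1.$$
Every vertex, and every pair of non-adjacent vertices, lies in some such $S$. Hence $A'\cap B'=\emptyset$ and $A'\cup B'$ is a clique. If a further vertex could be added to this clique, a maximal stable set containing that vertex would miss $A'\cup B'$. ∎

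Until the end of Section 3, let $G$ be as in Theorem 1 and not complete. Let $\omega$ be the common size of its blocks. By connectivity some edge leaves a block, so $k\ge\omega$ and every vertex lies in at least two blocks. Put
$$a=\max\{|C\cap D| : C,D\text{ distinct blocks}\}\ge1,\qquad b=\omega-a.$$
We need four facts.

**(F1)** *We have $b\ge2$.*

Otherwise there are blocks $A\sqcup\{u\}$ and $A\sqcup\{u'\}$ with $u\ne u'$. By exchange, $u$ can be replaced by $u'$ in every block containing $u$, and vice versa. Then $N(u)=N(u')$, contrary to irreducibility.

**(F2)** *A vertex outside a block $C$ has at most $a$ neighbours in $C$.*

Indeed, the vertex and these neighbours lie together in a block other than $C$.

**(F3)** *If blocks $C,D$ satisfy $|C\cap D|=a$, then every other block $E$ has at least $b$ vertices outside $C\cup D$.*

By (F2), no edge joins $C\setminus D$ to $D\setminus C$. So the clique $E\cap(C\cup D)$ lies in $C$ or in $D$, and therefore has at most $a$ vertices.

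**(F4)** *The only $k$-regular subgraph of $G$ is $G$ itself.*

This holds because $G$ is connected and $k$-regular.

## 3. Proof of Theorem 1

Choose blocks $C,D$ with $|C\cap D|=a$, and a vertex $v\in C\cap D$. Then $|C\cup D|=a+2b$, and $N[v]$ is the union of the blocks through $v$. If no third block contains $v$, then $k+1=a+2b$. Otherwise (F3) gives
$$a+3b\le k+1\le8.$$
Since $b\ge2$, one of the following three cases occurs.

### Case 1: $a=1$

Here $\omega\ge3$. Fix a block $C=\{v_1,\dots,v_\omega\}$ and put $X_i=N(v_i)\setminus C$. These sets are nonempty, and they are pairwise disjoint by (F2).

An *arm* at $v_i$ is a set $D\setminus\{v_i\}$, where $D\ne C$ is a block through $v_i$. The arms at $v_i$ have size $\omega-1$ and partition $X_i$. By (F2), a vertex of $X_i$ has at most one neighbour in each arm at $v_l$, for $l\ne i$.

**Claim.** *Let $i,j,l$ be distinct, let $x\in X_i$ and $y\in X_j$ be non-adjacent, and let $K$ be an arm at $v_l$. Then at least two vertices of $K$ are adjacent to $x$ or $y$.*

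Suppose not. Extend $\{x,y\}$ greedily to a stable set: for each of the other $\omega-3$ indices $m$ add a vertex from an arm at $v_m$, and finally add a vertex of $K$. At each step, at most $\omega-2$ of the $\omega-1$ candidates have a neighbour already chosen. Before the last step this holds because at most $\omega-2$ vertices have been chosen. At the last step it holds because $x$ and $y$ together exclude at most one candidate. Every vertex of $C$ now has a chosen neighbour, so a maximal stable set containing the chosen vertices misses $C$. This contradiction proves the claim.

The claim has two consequences.

(i) *Each $x\in X_i$ has exactly one neighbour in each arm at $v_l$, for $l\ne i$.* Take a third index $j$. Arms have at least two vertices, so $x$ has a non-neighbour $y\in X_j$, and the claim applies.

(ii) *If $i,j,l$ are distinct and $x\in X_i$, $y\in X_j$ have a common neighbour in $X_l$, then $x$ and $y$ are adjacent.* Otherwise the claim fails for the arm containing that neighbour.

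For $z\in X_1$, let $Y_z$ consist of $z$ and its neighbours in $X_2\cup\dots\cup X_\omega$. Choose $y_2\in Y_z\cap X_2$ and $y_3\in Y_z\cap X_3$. By (ii), some block contains $z,y_2,y_3$. Every other vertex of $Y_z$ is adjacent to $z$ and, by (ii), to $y_2$ or $y_3$. By (F2) it lies in the same block. Thus $Y_z$ is a clique, and $|Y_z|\le\omega$.

By (i), there is therefore only one arm at each of $v_2,\dots,v_\omega$, and by symmetry only one at $v_1$. So $k=2(\omega-1)$. Also by (i), the $\omega-1$ cliques $Y_z$ are disjoint, and each meets every $X_i$ once. Taking $C$ and the sets $Y_z$ as rows, and the sets $\{v_i\}\cup X_i$ as columns, we obtain a subgraph $L(K_{\omega,\omega})$. By (F4) it equals $G$, and $k\le7$ gives $\omega\in\{3,4\}$.

### Case 2: $a\ge2$ and $k+1=a+2b$

Let $u$ be any vertex. The union of two distinct blocks through $u$ has at least $\omega+b=k+1$ vertices. So these blocks cover $N[u]$ and share exactly $a$ vertices. By (F3), no third block contains $u$.

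Consequently, each block is partitioned by its nonempty intersections with other blocks, and all of these have size $a$. Thus $a$ divides $\omega$, and hence $b$. Since $a\ge2$ and $a+2b\le8$, we get $a=b=2$ and $k=5$.

Let $A\sqcup B$ be this partition of some block, and let $A\sqcup B'$ and $A'\sqcup B$ be the other blocks containing $A$ and $B$. By exchange, $A'\sqcup B'$ is a block. These four blocks form a subgraph $C_4[K_2]$, which equals $G$ by (F4).

### Case 3: $a=b=2$ and $k=7$

Blocks now have four vertices. We regard edges as 2-element sets, and call an edge *red* if it lies in at least two blocks.

**Step 1.** *Each vertex $v$ lies in exactly three blocks, each containing a red edge at $v$. Either the only red edge at $v$ lies in all three blocks, or there are exactly two red edges at $v$ and they lie in a common block.*

The blocks through $v$ cover its seven neighbours by triples, so two of these blocks, $C$ and $D$, share an edge $vu$. The set $N[v]\setminus(C\cup D)$ consists of two vertices $g,h$, so there is a further block through $v$. By (F3), any such block contains $v,g,h$, so it is unique because $a=2$. Its fourth vertex $w$ lies in $C\cup D$. The red edges at $v$ are therefore $vu$ and $vw$, and the two alternatives are $w=u$ and $w\ne u$.

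**Step 2.** *If $A$ is a red edge and $A\sqcup B$ is a block, then $B$ is red.*

Suppose not, and let $A\sqcup B'$ be another block. Then $B'$ is not red either, since a block $A'\sqcup B'$ with $A'\ne A$ would give a block $A'\sqcup B$ by exchange. By Step 1, each of the four vertices of $B\cup B'$ is therefore joined to $A$ by a red edge. But each of the two vertices of $A$ lies on at most one red edge other than $A$, a contradiction.

**Step 3.** *If some edge lies in three blocks, then $G\cong K_{3,3}[K_2]$.*

Let these blocks be $A\sqcup B_i$ for $i=1,2,3$. By Step 2 there is a block $A'\sqcup B_1$ with $A'\ne A$, and by exchange every $A'\sqcup B_i$ is a block. By Step 1, these six blocks are the only ones that meet $A\cup A'$.

A vertex $v\in B_1$ lies in just two of the six, so its third block $E$ misses $A\cup A'$. By Step 1, $E$ contains a red edge at $v$. This edge also lies in $A\sqcup B_1$ or $A'\sqcup B_1$, so it is $B_1$. Write $E=A''\sqcup B_1$. By exchange, every $A''\sqcup B_i$ is a block. Since $a=2$, the six sets $A,A',A'',B_1,B_2,B_3$ are pairwise disjoint. So the nine blocks form a subgraph $K_{3,3}[K_2]$, which equals $G$ by (F4).

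**Step 4.** *If no edge lies in three blocks, then $G\cong Q_n$ for some $n\ge4$.*

By Step 1, each vertex $v$ lies on exactly two red edges $vu$ and $vw$, and these lie in a block $\{v,u,w,x\}$. By Step 2, $wx$ and $ux$ are red. So the red edges form disjoint 4-cycles covering $V(G)$, and the vertex set of each cycle is a block. Call these blocks *squares*. Each red edge lies in exactly one square and exactly one non-square block.

A *splitting* of a square is a partition of it into two red edges. Each square has exactly two splittings, and each half of one meets each half of the other in a single vertex.

Let $\{A,B\}$ be a splitting, and let $A\sqcup B'$ and $A'\sqcup B$ be the non-square blocks containing $A$ and $B$. By Step 2, $A'$ and $B'$ are red. By exchange, $A'\sqcup B'$ is a block. It is the second block containing $B'$, so it is a square, and it differs from $A\sqcup B$. Call its splitting $\{A',B'\}$ the *partner* of $\{A,B\}$. The same construction applied to $\{A',B'\}$ returns $\{A,B\}$.

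Since each square has two splittings and $G$ is finite, following partners leads around a cycle of distinct squares $S_i$ ($i\in\mathbb Z_n$), with $n\ge2$. Name the splittings of $S_i$ as $\{L_i^0,L_i^1\}$ and $\{R_i^0,R_i^1\}$, so that the $R$-splitting of $S_i$ is the partner of the $L$-splitting of $S_{i+1}$. Number the halves of each $L$-splitting arbitrarily. Then number those of each $R$-splitting so that $R_i^y\sqcup L_{i+1}^y$ is a block for $y=0,1$.

Give the vertex in $L_i^x\cap R_i^y$ the label $(i,x,y)$. Its three blocks are
$$S_i,\qquad R_{i-1}^x\sqcup L_i^x,\qquad R_i^y\sqcup L_{i+1}^y.$$
If $n=2$, the sets $R_{i-1}^x$ and $L_{i+1}^y$ meet, so the vertex has only six neighbours, which is impossible. Thus $n\ge3$, and the neighbours of $(i,x,y)$ are exactly its neighbours in $Q_n$. By connectivity, $G\cong Q_n$.

Finally, each block meets at most two squares. If $n=3$, the triangle $\{(0,0,0),(1,0,0),(2,0,0)\}$ would therefore lie in no block. Hence $n\ge4$, and Theorem 1 is proved. ∎

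## 4. Proof of Theorem 2

The blocks of $X[Y]$ are exactly the sets $\bigcup_{u\in C}\{u\}\times C_u$, where $C$ is a block of $X$ and each $C_u$ is a block of $Y$. The maximal stable sets have the analogous description. Hence $X[Y]$ is CIS if and only if both $X$ and $Y$ are.

**Necessity.** Let $G$ be a connected vertex-transitive CIS graph of valency at most 7. The classes of vertices with equal neighbourhoods are stable sets, and by transitivity they have a common size $m$. Contracting these classes gives $G\cong H[\overline{K_m}]$, where $H$ is connected, irreducible, vertex-transitive and CIS.

Fix a maximal stable set $S$ of $H$, and let $g$ be a uniformly random automorphism of $H$. The image of each vertex is uniformly distributed, so every block $C$ of $H$ satisfies
$$1=\mathbb E\,|g(C)\cap S|=\frac{|C|\,|S|}{|V(H)|}.$$
Thus $H$ is co-well-covered, and Theorem 1 applies to it.

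If $m=1$, then $G\cong H$ is on the list. If $m\ge2$, then $H$ has valency 1, 2 or 3. The non-complete graphs in Theorem 1 have valency at least 4, so $H\cong K_r$ with $r\ge2$ and $(r-1)m\le7$. This gives $K_{m,m}$ for $2\le m\le7$, together with $K_3[\overline{K_2}]$, $K_3[\overline{K_3}]$ and $K_4[\overline{K_2}]$.

**Sufficiency.** Complete and edgeless graphs are vertex-transitive and CIS, and lexicographic products preserve both properties. Since $K_{n,n}=K_2[\overline{K_n}]$ and $C_4=K_{2,2}$, only $L(K_{n,n})$ and $Q_n$ remain.

Row and column permutations act transitively on $L(K_{n,n})$. Its blocks are the rows and columns. A stable set with fewer than $n$ cells misses a row and a column, so it can be extended. Hence every maximal stable set meets every row and every column.

The graph $Q_n$ is vertex-transitive, because the shift $i\mapsto i+1$ and the maps
$$(i,x,y)\mapsto(i,\,x+c_i,\,y+c_{i+1}),\qquad (c_i)\in\mathbb Z_2^{\,n},$$
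are automorphisms. Define $S_i$, $L_i^x$ and $R_i^y$ from the coordinates, as in Step 4. For $n\ge4$, every clique lies in some $S_i\cup S_{i+1}$, and this set induces $C_4[K_2]$ on the four pairs $R_i^0,R_i^1,L_{i+1}^1,L_{i+1}^0$. So every block has the form $S_i$ or $R_i^y\cup L_{i+1}^y$.

Let $I$ be a maximal stable set of $Q_n$. It has at most one vertex in each of $S_{i-1}$ and $S_{i+1}$. The neighbours of these vertices in $S_i$ lie in some $L_i^x\cup R_i^y$, which is a proper subset of $S_i$. By maximality, $I$ therefore meets every $S_i$. Thus $I$ has two vertices in $S_i\cup S_{i+1}$. That set is the union of the two cliques $R_i^y\cup L_{i+1}^y$ ($y=0,1$), so $I$ meets both of them. Hence $Q_n$ is CIS. ∎

## References

[1] N. Chiarelli, B. Martínez-Barona, M. Milanič, J. Monnot and P. Muršič, *Strong cliques in diamond-free graphs*, arXiv:2006.13822.

[2] E. Dobson, A. Hujdurović, M. Milanič and G. Verret, *Vertex-transitive CIS graphs*, European J. Combin. 44 (2015), 87–98; arXiv:1405.7874.

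[3] A. Hujdurović, *Strong cliques in vertex-transitive graphs*, arXiv:1808.09534.
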